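\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sc}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{\bf Approximation numbers of Schatten class embeddings:\\ a short proof without logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Prochno and Strzelecki [J. Approx. Theory 277 (2022), 105736] on the approximation numbers of the embeddings $\Sc_p^N\hookrightarrow\Sc_q^N$, $0<p,q\le\infty$. The main upper bound comes from a rescaled random orthogonal projection, and the matching lower bound from projecting one matrix unit onto a subspace. Apart from basic properties of Schatten norms, the only result quoted in the proof is the Sudakov--Fernique inequality. For $1\le p\le2\le q\le\infty$ the argument gives the exact order at every index, with absolute constants. This removes a logarithmic factor, as conjectured by Gordon, K\"onig, and Sch\"utt and by Prochno and Strzelecki. We also recover the accompanying estimates for Gelfand and Kolmogorov numbers.
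\end{abstract}

\section{Introduction and main results}

The Schatten classes are the matrix counterparts of the sequence spaces $\ell_p$. For $0<p\le\infty$, let $\Sc_p^N$ be the space $\R^{N\times N}$ in which $\|A\|_p$ is the $\ell_p$-(quasi-)norm of the singular values of $A$, and let $B_p$ be its unit ball. How well can the identity between two such spaces be approximated by operators of given rank? For sequence spaces this question led to the classical work of Kashin and Gluskin, see \cite{Gl}. For matrices the most complete answer is \cite[Theorem B]{PS}, whose proof combines results of several papers. The aim of this note is to prove that theorem directly.

\subsection{Approximation quantities for Schatten class embeddings}

Throughout, $1\le n\le N^2$ and
\[
m:=N^2-n+1 .
\]
The approximation, Gelfand, and Kolmogorov numbers of $\Sc_p^N\hookrightarrow\Sc_q^N$ are
\begin{gather*}
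a_n(p,q):=\inf_{\rank T<n}\ \sup_{A\in B_p}\|A-TA\|_q,\qquad
c_n(p,q):=\inf_{\dim F=m}\ \sup_{A\in F\setminus\{0\}}\frac{\|A\|_q}{\|A\|_p},\\
d_n(p,q):=\inf_{\dim V<n}\ \sup_{A\in B_p}\ \inf_{Y\in V}\|A-Y\|_q ,
\end{gather*}
where $T$ is a linear operator on $\R^{N\times N}$ and $F,V$ are subspaces. We write $p^*$ for the conjugate exponent. The constants in $\lesssim$ and $\asymp$ are absolute unless a subscript indicates otherwise.

\subsubsection*{Known results}

Gordon, K\"onig, and Sch\"utt \cite{GKS} estimated $a_n(p,p^*)$ for $1\le p<2$. For $p>1$ and $n>N^2/2$ their upper and lower bounds differ by logarithmic factors, which they expected to be superfluous. Carl and Defant \cite{CD} found the order of $a_n(2,q)$ for $q\ge2$. Hinrichs and Michels \cite{HM} studied the case $q\le p$ and gave lower bounds for $2<p<q$, and Hinrichs, Prochno, and Vyb\'iral \cite{HPV} determined the Gelfand numbers in most ranges.

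Prochno and Strzelecki \cite{PS} obtained estimates for all $0<p,q\le\infty$. Their proof uses these four papers and results on almost Euclidean subspaces of $\Sc_q^N$, with separate arguments for small, intermediate, and large $n$. It removes the logarithm for large $n$ and leaves the intermediate range as \cite[Conjecture 1.2]{PS}. Recently Prochno \cite{Pr} settled the conjecture from \cite{PS} on Gelfand numbers for $p<1$ and $q>2$.

\subsection{Main results}

For $1\le p\le2\le q\le\infty$, let $\alpha$ be the larger and $\beta$ the smaller of $3-2/p$ and $1+2/q$.

\begin{mainthm}[Approximation numbers]\label{thm:main}
Let $0<p,q\le\infty$ and $1\le n\le N^2$.
\begin{enumerate}
\item If $q\le p$, then
\[
\Big\lceil\frac m{2N}\Big\rceil^{1/q-1/p}\le a_n(p,q)\le\Big\lceil\frac mN\Big\rceil^{1/q-1/p}.
\]
\item If $1\le p\le2\le q$, then
\begin{equation}\label{eq:main}
a_n(p,q)\asymp\max\bigg\{N^{1/q-1/p},\ \frac{\sqrt m}{N}\min\Big\{1,\frac{N^{\alpha/2}}{\sqrt n}\Big\}\bigg\}.
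\end{equation}
\item If $2\le p<q$ and $\theta:=\frac{1/p-1/q}{1/2-1/q}$, then
\begin{equation}\label{eq:triangle}
\max\bigg\{N^{1/q-1/p},\Big(\frac{\sqrt m}{N}\Big)^{\theta}\bigg\}\le a_n(p,q)
\lesssim\min\bigg\{1,\max\Big\{N^{1/q-1/p},\frac{\sqrt m}{N^{1/2+1/p}}\Big\}\bigg\}.
\end{equation}
If $1\le p<q\le2$, then $a_n(p,q)=a_n(q^*,p^*)$, to which \eqref{eq:triangle} applies.
\item If $p\le1\le q$, then $a_n(p,q)=a_n(1,q)$.
\item If $p\le q\le1$, then $a_n(p,q)=1$.
\end{enumerate}
\end{mainthm}

\begin{remark}
Theorem~\ref{thm:main} contains all of \cite[Theorem B]{PS}. To pass to the form used there, fix any $c\in(0,1)$ and note that $1/q-1/p=(\alpha+\beta)/2-2$ and $\beta\le\alpha\le2$. If $n\le(1-c)N^2$, then $m\asymp_cN^2$, and the minimum in \eqref{eq:main} is at least $N^{\alpha/2-1}\ge N^{1/q-1/p}$. If $n\ge(1-c)N^2$, this minimum is of order $N^{\alpha/2-1}$. Hence \eqref{eq:main} reads
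\[
a_n(p,q)\asymp_c
\begin{cases}
\min\{1,N^{\alpha/2}/\sqrt n\}&:\ 1\le n\le(1-c)N^2,\\
N^{\alpha/2-2}\sqrt{N^2-n+1}&:\ (1-c)N^2\le n\le N^2-cN^\beta+1,\\
N^{1/q-1/p}&:\ N^2-cN^\beta+1\le n\le N^2.
\end{cases}
\]
This is item 2 of that theorem without its factor $\sqrt{\log N}$, so it also proves \cite[Conjecture 1.2]{PS}. Item 3 there follows from \eqref{eq:triangle}, since in both maxima the two terms agree at $m=N^{1+2/q}$. Items 4 and 5 there follow from our item 4 together with items 2 and 3, and items 1 and 6 there follow from our items 1 and 5.
\end{remark}

A little additional work gives the two other theorems of \cite{PS}.

\begin{mainthm}[Gelfand and Kolmogorov numbers]\label{thm:GK}
Let $0<p,q\le\infty$ and $1\le n\le N^2$.
\begin{enumerate}
\item The bounds of Theorem~\ref{thm:main} for $q\le p$ and for $2\le p<q$ hold for $c_n(p,q)$ as well.
\item If $1\le p\le2\le q$, then \eqref{eq:main} holds for $c_n(p,q)$ with $3-2/p$ in place of $\alpha$.
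\item If $0<p\le2\le q$, then $c_n(p,q)\ge N^{-1/2-1/p}\sqrt m$. If in addition $c\in(0,1)$ and $(1-c)N^2\le n\le N^2-cN^{1+2/q}+1$, then $c_n(p,q)\lesssim_{p,c}N^{-1/2-1/p}\sqrt m$.
\item If $1\le p<q\le2$ and $\eta:=\frac{1/p-1/q}{1/p-1/2}$, then $c_n(p,q)\asymp\min\{1,N^{3/2-1/p}/\sqrt n\}^{\eta}$.
\item We have $d_n(p,q)=c_n(q^*,p^*)$ if $p,q\ge1$, $d_n(p,q)=d_n(1,q)$ if $p\le1\le q$, and $d_n(p,q)=1$ if $p\le q\le1$.
\item If $q<1$ and $q\le p$, then $d_n(p,q)\le\lceil m/N\rceil^{1/q-1/p}$, and $d_n(p,q)\gtrsim_qN^{1/q-1/p}$ whenever $n-1\le qN^2/1800$.
\end{enumerate}
\end{mainthm}

Item 3 corresponds to \cite[Theorem A]{PS}, and the other items yield \cite[Theorem C]{PS}. The upper constant in \cite[Theorem A]{PS} is written as depending on $q$ only. For $p\ge1$ ours is independent of $p$ and $q$, by item 2, but as $p\to0$ a dependence on $p$ is unavoidable. Indeed, if $m>N$, every $m$-dimensional subspace contains a nonzero matrix whose first column vanishes, so $c_n(p,q)\ge(N-1)^{1/q-1/p}$.

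\subsection{Missing cases}

The bounds in \eqref{eq:triangle} are those of \cite{PS}, and they do not match for intermediate $n$. We do not close this gap, nor the one for large $n$ in item 6 of Theorem~\ref{thm:GK}.

\subsection{The method and its relation to earlier work}

We approximate the identity by $\frac{N^2}{n-1}Q$, where $Q$ is a random orthogonal projection of rank $n-1$. The error is a multiple of $Q-\E Q$. This operator is a conditional expectation of a centered Wishart matrix, and it only changes sign when $Q$ is replaced by $I-Q$. As a result, one Gaussian estimate covers all $n$, however close to $N^2$.

The individual devices are known. Random approximating operators are used in \cite{Gl,GKS}, and the rescaled projection is familiar from Monte Carlo approximation \cite{Ma}. Comparing Haar and Gaussian matrices by Jensen's inequality goes back at least to Marcus and Pisier \cite{MP}; see also Tropp \cite{Tr}. The decoupling step is that of \cite{AG} and \cite[Lemma 3.2]{LV}. Decoupling followed by Gaussian comparison is how van Handel \cite{vH} proves the covariance bound of Koltchinskii and Lounici \cite{KL}.

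For the lower bounds we use the classical trace argument of projecting a basis vector onto a subspace. It appears for Schatten classes in \cite[Lemma 3.1]{Pr}, which contains \eqref{eq:low1} below. The same test matrix also handles small $n$ and, with the H\"older argument of \cite{HM}, the case $2\le p<q$. For $q\le p$ we need a matrix whose largest singular value has high multiplicity. It is constructed in \cite{HPV} by repeated perturbation; we apply the perturbation once, to an extremal matrix, as in Pataki's rank bound \cite{Pa}. The convexity argument for $p<1$ is taken from \cite{PS,Vy}.

\subsection{Organization of the article}

Section~\ref{sec:prelim} collects basic facts and proves the estimate for random projections. Sections~\ref{sec:qp}--\ref{sec:quasi} prove Theorem~\ref{thm:main} case by case. Section~\ref{sec:GK} proves Theorem~\ref{thm:GK} and is not needed for Theorem~\ref{thm:main}.

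\section{Preliminaries}\label{sec:prelim}

\subsection{The Schatten classes and $s$-numbers}

We regard $\R^{N\times N}$ as a Euclidean space with $\ip AB=\operatorname{tr}(A^TB)$. H\"older's inequality for the singular values gives
\begin{align}
\|A\|_s\le\|A\|_r&\le(\rank A)^{1/r-1/s}\|A\|_s&&\text{if }0<r\le s\le\infty,\label{eq:compare}\\
\|A\|_r&\le\|A\|_s^{\theta}\|A\|_t^{1-\theta}&&\text{if }\tfrac1r=\tfrac\theta s+\tfrac{1-\theta}t,\ 0\le\theta\le1.\label{eq:holder}
\end{align}
For $p\ge1$ the dual of $\Sc_p^N$ is $\Sc_{p^*}^N$. Taking adjoints gives $a_n(p,q)=a_n(q^*,p^*)$ for $p,q\ge1$. An operator of rank less than $n$ vanishes on a subspace of dimension $m$, so $c_n(p,q)\le a_n(p,q)$ for all $p,q$. With \eqref{eq:compare} we obtain
\begin{equation}\label{eq:trivial}
N^{1/q-1/p}\le c_n(p,q)\le a_n(p,q)\le1\qquad\text{if }p\le q.
\end{equation}

\subsection{Gaussian estimates}

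A Gaussian vector or matrix always has independent standard normal entries. For a nonempty compact set $K\subset\R^D$ and a Gaussian vector $g$, put
\[
w(K):=\E\sup_{x\in K}\ip gx,\qquad r(K):=\sup_{x\in K}|x|,
\]
where $|\cdot|$ is the Euclidean norm. The Sudakov--Fernique inequality (see, e.g., \cite[Lemma 3.12]{vH}) says that if $(X_t)$ and $(Y_t)$ are continuous centered Gaussian processes on a compact set and $\E(X_s-X_t)^2\le\E(Y_s-Y_t)^2$ for all $s,t$, then $\E\sup_tX_t\le\E\sup_tY_t$. We use it through Chevet's inequality \cite{Ch} and recall the derivation.

\begin{lemma}\label{lem:chevet}
If $K\subset\R^D$ and $L\subset\R^k$ are nonempty and compact and $G$ is a $D\times k$ Gaussian matrix, then
\[
\E\sup_{x\in K,\,y\in L}\ip x{Gy}\le\sqrt2\,\big(w(K)r(L)+r(K)w(L)\big).
\]
\end{lemma}

\begin{proof}
The Hilbert--Schmidt norm of $xy^T-x'y'^T$ is at most $r(L)|x-x'|+r(K)|y-y'|$. So the Sudakov--Fernique inequality applies to $\ip x{Gy}$ and $\sqrt2\,\big(r(L)\ip gx+r(K)\ip hy\big)$, where $g,h$ are independent Gaussian vectors.
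\end{proof}

Taking Euclidean balls for $K$ and $L$, we see that an $N\times N$ Gaussian matrix $\Gamma$ satisfies $\E\|\Gamma\|_\infty\le3\sqrt N$. Hence, for $1\le p\le2$,
\begin{equation}\label{eq:width}
w(B_p)=\E\|\Gamma\|_{p^*}\le3u_p,\qquad\text{where }u_p:=N^{3/2-1/p}\in[\sqrt N,N].
\end{equation}

\begin{proposition}\label{prop:proj}
Let $1\le k<D$ and let $Q$ be the orthogonal projection onto a uniformly distributed $k$-dimensional subspace of $\R^D$. If $K,L$ are nonempty, compact, origin-symmetric subsets of the Euclidean unit ball, then
\[
\E\sup_{x\in K,\,y\in L}\ip{(kI-DQ)x}{y}\le4\Big(w(K)w(L)+\sqrt{\min\{k,D-k\}}\,\big(w(K)+w(L)\big)\Big).
\]
\end{proposition}

\begin{proof}
Consider the seminorm $[M]:=\sup_{x\in K,y\in L}\ip{Mx}y$. Replacing $(Q,k)$ by $(I-Q,D-k)$ only changes the sign of $kI-DQ$. It therefore suffices to prove the bound with $k$ in place of the minimum.

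Let $G,H$ be independent $D\times k$ Gaussian matrices, and let $G=UW^{1/2}$ with $W=G^TG$ be the polar decomposition. Multiplying $G$ from the left by an independent Haar orthogonal matrix preserves the law of $G$, fixes $W$, and makes $U$ a uniformly distributed orthonormal $k$-frame whatever $G$ was. Thus $U$ is uniform and independent of $W$, and we may take $Q=UU^T$. Since $GG^T=UWU^T$, $\E W=DI_k$, and $\E HH^T=kI_D$, we have
\[
DQ-kI=\E\big(GG^T-HH^T\,\big|\,U\big).
\]
The matrices $G_\pm=(G\pm H)/\sqrt2$ are again independent and Gaussian, and $GG^T-HH^T=G_+G_-^T+G_-G_+^T$. By Jensen's inequality,
\[
\E[kI-DQ]\le\E[GG^T-HH^T]\le2\,\E[GH^T].
\]
For fixed $H$, apply Lemma~\ref{lem:chevet} to the sets $L$ and $H^TK$. This gives
\[
\E[GH^T]\le\sqrt2\,\big(w(L)\,\E r(H^TK)+\E w(H^TK)\big).
\]
By the same lemma, $\E r(H^TK)=\E\sup_{x\in K,|z|\le1}\ip x{Hz}\le\sqrt2\,(w(K)+\sqrt k)$. Finally, conditioning on an independent Gaussian vector $h\in\R^k$ gives $\E w(H^TK)=\E\sup_{x\in K}\ip x{Hh}=w(K)\,\E|h|\le\sqrt k\,w(K)$. Inserting these two bounds proves the claim.
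\end{proof}

\section{Approximation numbers in the case $0<q\le p\le\infty$}\label{sec:qp}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 1]
For the upper bound, let $k=\lceil m/N\rceil$ and let $\Pi$ be an orthogonal projection of rank $k$ on $\R^N$. The operator $TA:=A(I-\Pi)$ has rank $N(N-k)<n$. The matrix $A-TA=A\Pi$ has rank at most $k$, and its singular values do not exceed those of $A$. By \eqref{eq:compare}, $\|A-TA\|_q\le k^{1/q-1/p}\|A\|_p$.

For the lower bound, let $\dim F=m$ and choose $A\in F\cap B_\infty$ with $\|A\|_2$ maximal. Write its singular value decomposition as $A=U\diag(I_j,\Sigma)V^T$, where all entries of $\Sigma$ are less than $1$. No nonzero matrix $X=U\diag(0,Z)V^T$ with $Z\in\R^{(N-j)\times(N-j)}$ belongs to $F$. Otherwise both matrices $A\pm\varepsilon X$ would lie in $F\cap B_\infty$ for small $\varepsilon>0$, and one of them would have larger $\Sc_2$-norm than $A$. Counting dimensions,
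\[
m\le N^2-(N-j)^2\le2Nj .
\]
If $p<\infty$, then $\|A\|_q^q\ge\|A\|_p^p\ge j$, so $\|A\|_q/\|A\|_p\ge(\|A\|_p^p)^{1/q-1/p}\ge j^{1/q-1/p}$. For $p=\infty$ the same bound is immediate. Thus $a_n(p,q)\ge c_n(p,q)\ge\lceil m/(2N)\rceil^{1/q-1/p}$.
\end{proof}

\section{Approximation numbers in the case $1\le p\le2\le q\le\infty$}\label{sec:square}

Here we prove item 2 of Theorem~\ref{thm:main}. In the notation of \eqref{eq:width},
\[
u:=N^{\alpha/2}=\max\{u_p,u_{q^*}\},\qquad u_pu_{q^*}=N^{2+1/q-1/p}.
\]
Since $m+n=N^2+1$, the larger of $m$ and $n$ exceeds $N^2/2$.

\subsection{Lower bound}

Let $\dim F=m$ and let $P$ be the orthogonal projection onto $F$. The matrix units $e_ie_j^T$ form an orthonormal basis and $P$ has trace $m$. So some matrix unit $X$ satisfies $\tau:=\ip{PX}X\ge m/N^2$. The matrix $A:=PX\in F$ has an entry equal to $\tau$, and therefore
\begin{equation}\label{eq:test}
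\|A\|_q\ge\|A\|_2^2=\tau\ge\frac m{N^2},\qquad\|X-A\|_2^2=1-\tau\le\frac n{N^2}.
\end{equation}
By \eqref{eq:compare}, $\|A\|_p\le N^{1/p-1/2}\sqrt\tau$, whence
\begin{equation}\label{eq:low1}
c_n(p,q)\ge N^{-1/2-1/p}\sqrt m=\frac{\sqrt m}N\cdot\frac{u_p}N .
\end{equation}
Likewise $\|A\|_p\le1+\|X-A\|_p\le1+\sqrt n/u_p$, whence
\begin{equation}\label{eq:low2}
c_n(p,q)\ge\frac m{2N^2}\min\Big\{1,\frac{u_p}{\sqrt n}\Big\}.
\end{equation}
Using \eqref{eq:low1} if $m<n$ and \eqref{eq:low2} if $m\ge n$, we get
\begin{equation}\label{eq:low}
c_n(p,q)\ge\frac{\sqrt m}{4N}\min\Big\{1,\frac{u_p}{\sqrt n}\Big\}.
\end{equation}
As $a_n(p,q)=a_n(q^*,p^*)$, the number $a_n(p,q)$ obeys this bound with $u_p$ and with $u_{q^*}$, hence with $u$. Together with \eqref{eq:trivial} this is the lower bound in \eqref{eq:main}.\qed

\subsection{Upper bound}

For $n\ge2$, let $Q$ be a uniformly random orthogonal projection of rank $n-1$ on $\R^{N\times N}$, and put
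\begin{equation}\label{eq:T}
T:=\frac{N^2}{n-1}\,Q .
\end{equation}
Apply Proposition~\ref{prop:proj} with $D=N^2$, $k=n-1$, $K=B_p$, and $L=B_{q^*}$. Since $D-k=m$ and $k\ge n/2$, \eqref{eq:width} gives
\begin{equation}\label{eq:up}
a_n(p,q)\le\E\sup_{A\in B_p}\|A-TA\|_q\lesssim\frac{u_pu_{q^*}+u\sqrt{\min\{m,n\}}}{n}.
\end{equation}
If $m<n$, the right-hand side is of order $N^{1/q-1/p}+\frac{\sqrt m}N\cdot\frac uN$, and $u/N\le\min\{1,u/\sqrt n\}$, as required. If $m\ge n$, then $\sqrt m/N\asymp1$, and we must show that $a_n(p,q)\lesssim\min\{1,u/\sqrt n\}$. For $n\le u^2$ this is \eqref{eq:trivial}. For $n>u^2$ the right-hand side of \eqref{eq:up} is at most $u^2/n+u/\sqrt n\le2u/\sqrt n$.\qed

\section{Approximation numbers in the case $1\le p<q\le2$ or $2\le p<q\le\infty$}\label{sec:triangles}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 3]
By duality, let $2\le p<q$. For the pair $(2,q)$ we have $\alpha=2$, so \eqref{eq:compare} and \eqref{eq:main} give
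\[
a_n(p,q)\le N^{1/2-1/p}a_n(2,q)\lesssim\max\big\{N^{1/q-1/p},N^{-1/2-1/p}\sqrt m\big\}.
\]
On the other hand, the matrix $A\in F$ from \eqref{eq:test} satisfies $\|A\|_2\le(N/\sqrt m)\|A\|_q$. By \eqref{eq:holder},
\[
\|A\|_p\le\|A\|_2^\theta\|A\|_q^{1-\theta}\le(N/\sqrt m)^\theta\|A\|_q ,
\]
so $c_n(p,q)\ge(\sqrt m/N)^\theta$. The rest of \eqref{eq:triangle} is \eqref{eq:trivial}.
\end{proof}

\section{Approximation numbers in the case $0<p\le1$, $p\le q$}\label{sec:quasi}

\begin{proof}[Proof of Theorem~\ref{thm:main}, items 4 and 5]
By the singular value decomposition, $B_1$ is the convex hull of the rank-one matrices of norm one, and these lie in $B_p\subset B_1$. For $q\ge1$, the convex function $A\mapsto\|A-TA\|_q$ therefore has the same supremum on $B_p$ and on $B_1$. This is item 4. For $p\le q\le1$, item 4, \eqref{eq:compare}, and \eqref{eq:trivial} give $1\ge a_n(p,q)\ge a_n(p,1)=a_n(1,1)=1$.
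\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Gelfand and Kolmogorov numbers}\label{sec:GK}

The upper bounds for Gelfand numbers come from the kernel of \eqref{eq:T}. The second estimate in the next lemma is an instance of the low $M^*$-estimate of Pajor and Tomczak-Jaegermann \cite{PT}.

\begin{lemma}\label{lem:kernel}
Let $1\le p\le2\le q\le\infty$. There is a subspace $F$ of dimension $m$ such that, for all $A\in F$,
\[
\|A\|_q\lesssim\max\Big\{N^{1/q-1/2},\frac{\sqrt m}N\Big\}\|A\|_2
\qquad\text{and}\qquad
\|A\|_2\lesssim\min\Big\{1,\frac{u_p}{\sqrt n}\Big\}\|A\|_p .
\]
\end{lemma}

\begin{proof}
The case $n=1$ is trivial. For $n\ge2$ let $F=\ker T$, with $T$ as in \eqref{eq:T}. We show that each estimate holds with probability at least $3/4$. The first is trivial if $m\ge n$. Otherwise it follows from \eqref{eq:up} for the pair $(2,q)$ and Markov's inequality.

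For the second, put $\lambda=\sqrt n/(200u_p)$ and $K=L=\lambda B_p\cap B_2$, so that $w(K)\le3\sqrt n/200$. Proposition~\ref{prop:proj} gives $\E\sup_{A\in K}\ip{A-TA}A\le1/4$. With probability at least $3/4$ the supremum is less than $1$, and then $F\cap K$ contains no matrix with $\|A\|_2=1$. Hence $\|A\|_p\ge\lambda\|A\|_2$ on $F$. The inequality $\|A\|_p\ge\|A\|_2$ always holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GK}]
\emph{Item 1.} We have $c_n\le a_n$, and the lower bounds in Sections~\ref{sec:qp} and~\ref{sec:triangles} were proved for $c_n$.

\emph{Item 2.} The lower bound is \eqref{eq:low} with \eqref{eq:trivial}. For the upper bound, multiply the two estimates of Lemma~\ref{lem:kernel}. Note that $N^{1/q-1/2}\lesssim\sqrt m/N$ if $m\ge n$, while $N^{1/q-1/2}u_p/\sqrt n\lesssim N^{1/q-1/p}$ if $m<n$.

\emph{Item 3.} The proof of \eqref{eq:low1} works for all $0<p\le2$. For $p\ge1$ the upper bound is part of item 2. For $p<1$, take the subspace of Lemma~\ref{lem:kernel} for the pair $(1,q)$. In the given range of $n$, its elements satisfy $\|A\|_q\lesssim_c(\sqrt m/N)\|A\|_2$ and, by \eqref{eq:holder},
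\[
\|A\|_2\lesssim_cN^{-1/2}\|A\|_1\le N^{-1/2}\|A\|_p^{t}\|A\|_2^{1-t},\qquad t=\frac p{2-p}.
\]
Thus $\|A\|_2\lesssim_{p,c}N^{1/2-1/p}\|A\|_p$, and the claim follows.

\emph{Item 4.} Put $\rho=\min\{1,u_p/\sqrt n\}\in[N^{1/2-1/p},1]$. The upper bound follows from the second estimate of Lemma~\ref{lem:kernel} and $\|A\|_q\le\|A\|_2^\eta\|A\|_p^{1-\eta}$. If $m<n$, then $\rho^\eta\lesssim N^{1/q-1/p}$, and the lower bound is \eqref{eq:trivial}.

Let $m\ge n$. Define $\kappa\in[1,N]$ by $\kappa^{1/2-1/p}=\rho$ and put $k=\lceil\kappa\rceil$. Let $P$ be the orthogonal projection onto an $m$-dimensional subspace. Consider $X=\sum_{i\le k}\varepsilon_ie_{\pi(i)}e_{\pi'(i)}^T$ with independent uniform signs $\varepsilon_i$ and permutations $\pi,\pi'$. Then $\E\ip{PX}X=km/N^2$. Fix a realization with $\ip{PX}X\ge km/N^2$ and set $A=PX$. Since $\|X\|_r=k^{1/r}$ for all $r$, and $\|X-A\|_2^2\le kn/N^2$, we get
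\[
\|A\|_q\ge\frac{\ip AX}{\|X\|_{q^*}}\ge\frac{k^{1/q}}2,\qquad
\|A\|_p\le k^{1/p}+\frac{\sqrt{kn}}{u_p}\le2k^{1/p}.
\]
Hence $c_n(p,q)\ge k^{1/q-1/p}/4\gtrsim\rho^\eta$.

\emph{Item 5.} For $p,q\ge1$, the distance from $A$ to $V$ in $\Sc_q^N$ equals $\sup\{\ip AZ:Z\in V^\perp\cap B_{q^*}\}$. Taking the supremum over $A\in B_p$ gives the first identity. For $q\ge1$ this distance is convex in $A$, so the other two identities follow as in Section~\ref{sec:quasi}.

\emph{Item 6.} The upper bound follows from $d_n\le a_n$. For the lower bound we use a covering argument, which is the idea behind Carl's inequality as applied in \cite{PS,Vy}. Since $B_\infty\subset N^{1/p}B_p$, we may assume $p=\infty$. Recall that $\|A-B\|_q^q$ is a metric for $q\le1$ \cite{Mc}. Put $\delta=1/1600$ and suppose that each $A\in B_\infty$ is within distance $\delta N$ of a subspace $V$ in this metric. It suffices to show that $k:=\dim V>qN^2/1800$.

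The approximating elements lie in the ball of $V$ with center $0$ and radius $2N$. The volume of a ball of radius $t$ in $V$ is proportional to $t^{k/q}$, so this ball has a $\delta N$-net with $M\le(5/\delta)^{k/q}$ points. Consequently $B_\infty$ splits into at most $M$ sets of diameter at most $4\delta N$. For $A,A'$ in the same set,
\[
\|A-A'\|_2^2\le2^{2-q}\|A-A'\|_q^q\le16\delta N=N/100 .
\]
Choose one point in each set. The usual bound for a maximum of $M$ centered Gaussian variables of variance at most $N$ gives
\[
\E\|\Gamma\|_1=w(B_\infty)\le N^{3/2}/10+\sqrt{2N\log M}.
\]
On the other hand, \eqref{eq:holder} and the Cauchy--Schwarz inequality give $\frac2\pi N^2\le(\E\|\Gamma\|_2)^2\le\E\|\Gamma\|_1\,\E\|\Gamma\|_\infty$, so $\E\|\Gamma\|_1\ge N^{3/2}/5$. Hence $\log M\ge N^2/200$. Since $\log(5/\delta)<9$, we conclude that $k>qN^2/1800$.
\end{proof}

\end{document}
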